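\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\title[Marked length spectrum rigidity via uniformization]{Marked length spectrum rigidity for Anosov surfaces via uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
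We give a short proof of the theorem of Guillarmou, Lefeuvre and Paternain that an Anosov metric on a closed oriented surface is determined, up to isotopy, by its marked length spectrum. We work on the universal cover and carry a single function, the uniformizing coordinate, through the conjugacy of the geodesic flows. The tools are the Pestov identity, integration by parts and the argument principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $\Sigma$ be a smooth closed connected oriented surface. A smooth Riemannian metric $g$ on $\Sigma$ is called \emph{Anosov} when its geodesic flow is uniformly hyperbolic, in the sense of \eqref{eq:anosov} below. Negative curvature implies this property, but an Anosov metric may have regions of positive curvature. Each nontrivial free homotopy class $c$ then contains exactly one closed geodesic. We write $\mc{L}_g(c)$ for its length, and call the function $\mc{L}_g$ the \emph{marked length spectrum} of $g$.

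Burns and Katok \cite{BK} asked whether a negatively curved metric can be recovered from this function. For surfaces the answer is yes, even in the Anosov class, and the aim of this note is to give a simpler proof of that fact.

\begin{theorem}[Guillarmou--Lefeuvre--Paternain \cite{GLP}]
\label{thm:main}
Let $g$ and $g'$ be Anosov metrics on a smooth closed connected oriented surface $\Sigma$. If $\mc{L}_g=\mc{L}_{g'}$, then $\psi^*g'=g$ for some smooth diffeomorphism $\psi$ of $\Sigma$ isotopic to the identity.
\end{theorem}

As in the main theorem of \cite{GLP}, the metrics are smooth. We do not discuss the extension to $C^4$ metrics indicated there.

The infinitesimal problem was solved by Guillemin and Kazhdan \cite{GK} in negative curvature, and by Paternain, Salo and Uhlmann \cite{PSU14} for Anosov surfaces. Katok \cite{Ka} treated metrics in a fixed conformal class. The global statement under curvature assumptions is due to Otal \cite{Ot} and Croke \cite{Cr}; see also \cite{CFF}, and \cite{GL} for a local result in all dimensions. The work \cite{GLP} has since led to results on surfaces with boundary \cite{EL}, magnetic and dissipative flows \cite{ASMT,EC} and transport twistor spaces \cite{BMP}.

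The proof in \cite{GLP} is, to our knowledge, the only one available. It starts from the classical fact that the two geodesic flows are smoothly conjugate and ends with Katok's argument, and so does ours. In between, it relies on:
\begin{enumerate}
\item a surjectivity theorem for invariant distributions \cite{PSU14} and a tensor tomography theorem \cite{DS};
\item the wavefront set of the Szeg\H{o} kernel and propagation of singularities;
\item a formula for the periods of holomorphic $1$-forms, obtained by restricting currents to tori in the unit tangent bundle;
\item the Torelli theorem, which identifies the two complex structures up to a mapping class;
\item the $9g-9$ theorem and a theorem on finite covers that unfold all simple closed curves but one, which remove this mapping class.
\end{enumerate}
None of these results is invoked below. In place of (1) we use two short consequences of one inequality, which we prove. In place of (2) we integrate by parts. Steps (3), (4) and (5) disappear, and the argument principle in the disk does their work.

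\subsection{Strategy}

Let $z$ be a conformal map from the universal cover of $(\Sigma,g)$ onto the unit disk. Since the disk has finite area, $\dd z$ is square integrable. This lets us extend $z$, by the Riesz representation theorem, to a distribution $u$ on the unit tangent bundle of the cover which is invariant under the flow and has no negative Fourier modes in the fibers (Lemma \ref{lem:extension}).

Through the conjugacy, the same distribution can be expanded in the fibers of $g'$. Its nonpositive modes in this second expansion turn out to be smooth, with a local estimate (Lemma \ref{lem:smooth}). Summing this estimate over the deck group, we find that the average $f$ of $u$ over the fibers of $g'$ is holomorphic for $g'$ and that $f-z$ tends to zero at infinity (Proposition \ref{prop:key}). Hence $f$ is also a conformal map onto the disk, and $f^{-1}\circ z$ commutes with the deck group (Lemma \ref{lem:disk}). It descends to a conformal diffeomorphism of $\Sigma$ in the right isotopy class.

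Several ideas are borrowed. The observation that a conjugacy preserves fiberwise holomorphic invariant distributions, because their singularities lie in a cone defined by the dynamics, is the heart of \cite{GLP}. Lemma \ref{lem:smooth} is an elementary, quantitative form of it. The duality argument of Lemma \ref{lem:extension} is that of \cite{PSU14}, moved to the universal cover. Recovering a conformal class from boundary values of holomorphic functions is the method of Pestov and Uhlmann \cite{PU}, and the principle that the Torelli theorem becomes elementary on the disk is familiar from Nag and Sullivan \cite{NS}. Our contribution is to run the argument on the universal cover, with the single function $z$, and to control the result at infinity.

\subsection{Organization of the paper}

Section \ref{sec:background} contains the lemma on the disk (\S\ref{ssec:complex}), notation (\S\ref{ssec:fourier}), the facts that we quote from hyperbolic dynamics (\S\ref{ssec:hyperbolic}), and the Pestov inequality with its two consequences (\S\ref{ssec:pestov} and \S\ref{ssec:distributions}). Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

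\section{Background and preliminary lemmas}
\label{sec:background}

A surface with an Anosov metric has genus at least two, as one sees by integrating \eqref{eq:riccati} below. We denote by $M$ the universal cover of $\Sigma$ and by $\Gamma$ its deck group, and we keep the same names for metrics on $\Sigma$ and their lifts. Balls in $M$ are open geodesic balls for $g$.

\subsection{Complex geometry}
\label{ssec:complex}

The metric $g$ and the orientation make $M$ a Riemann surface. By the uniformization theorem there is a biholomorphism
\[
z:M\longrightarrow \D:=\{\zeta\in\C : |\zeta|<1\},
\]
which we fix. A function on $M$ \emph{tends to zero at infinity} if it does so as $|z|\to1$.

\begin{lemma}
\label{lem:disk}
Let $g'$ be a second metric on $\Sigma$, and let $f:M\to\C$ be holomorphic with respect to $g'$ and one of the two orientations of $M$. Suppose that $f-z$ tends to zero at infinity. Then there is a diffeomorphism $\Psi$ of $M$, commuting with $\Gamma$, such that $\Psi^*g'$ is conformal to $g$.
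\end{lemma}

\begin{proof}
Fix $c\in\D$. For all $r$ close to $1$ we have $|f-z|<|z-c|$ on the curve $\{|z|=r\}$. Along this curve $f-c$ therefore has the same winding number about $0$ as $z-c$, namely $\pm1$. By the argument principle, $f$ takes the value $c$ exactly once in $\{|z|<r\}$, and hence exactly once in $M$. Moreover $|f|$ tends to $1$ at infinity, so $|f|<1$ by the maximum principle. Thus $f$ is a biholomorphism onto $\D$.

For $\gamma\in\Gamma$ we can now write $z\circ\gamma=A_\gamma\circ z$ and $f\circ\gamma=A'_\gamma\circ f$, with M\"obius transformations $A_\gamma,A'_\gamma$ of $\D$. If $z(x_j)\to\zeta\in\partial\D$, then $f(x_j)\to\zeta$ and
\[
A'_\gamma(\zeta)-A_\gamma(\zeta)=\lim_{j\to\infty}(f-z)(\gamma x_j)=0.
\]
So $A'_\gamma=A_\gamma$, and $\Psi:=f^{-1}\circ z$ has the required properties.
\end{proof}

\subsection{Fourier analysis on the unit tangent bundle}
\label{ssec:fourier}

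We refer to \cite{GK} and \cite[Chapter 3]{PSUbook} for this paragraph. Let $\pi:SM\to M$ be the unit tangent bundle of $(M,g)$. Let $X$ generate the geodesic flow $\varphi_t$, and let $V$ generate the positive rotation of the fibers. With $H:=[V,X]$, the fields $X,H,V$ form a frame, and
\begin{equation}
\label{eq:structure}
[V,H]=-X,\qquad [X,H]=\kappa V,
\end{equation}
where $\kappa$ is the Gauss curvature. The Liouville form $\lambda$ takes the values $1,0,0$ on $X,H,V$, so that $\dd\lambda(V,H)=1$. The Liouville measure $\mu=|\lambda\wedge\dd\lambda|$ is locally the product of area and angle, and is preserved by $X$ and $V$. All these objects are $\Gamma$-invariant.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the Hermitian product of $L^2(SM,\mu)$, and $\langle u,b\rangle=\int ub\,\dd\mu$ for the bilinear pairing of a distribution with a test function.

Every distribution on $SM$ is the sum of its \emph{Fourier modes},
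\[
u=\sum_{n\in\Z}u_n,\qquad Vu_n=inu_n.
\]
The Guillemin--Kazhdan operators $\eta_\pm:=\frac12(X\mp iH)$ satisfy $X=\eta_++\eta_-$ and $[V,\eta_\pm]=\pm i\eta_\pm$. Therefore
\begin{equation}
\label{eq:modes}
(Xu)_n=\eta_+u_{n-1}+\eta_-u_{n+1}.
\end{equation}
Functions $f$ on $M$ are identified with functions of mode zero on $SM$. Then $Xf(x,v)=\dd f_x(v)$, and $f$ is holomorphic exactly when $\eta_-f=0$. In particular $Xz$ has only the mode $1$. Since $|Xz|^2$ is the Jacobian of $z$, we also have
\begin{equation}
\label{eq:energy}
\|Xz\|^2=2\pi\area(\D)<\infty.
\end{equation}

\subsection{Hyperbolic dynamics}
\label{ssec:hyperbolic}

From now on $g$ is Anosov. This means that there is a continuous flow-invariant splitting $T(S\Sigma)=\R X\oplus E^s\oplus E^u$, and constants $C,\nu>0$, such that
\begin{equation}
\label{eq:anosov}
\big\|\dd\varphi_t|_{E^s}\big\|\le Ce^{-\nu t},\qquad \big\|\dd\varphi_{-t}|_{E^u}\big\|\le Ce^{-\nu t},\qquad t\ge0.
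\end{equation}
We lift the splitting to $SM$. Since the flow preserves $\lambda$, we have $E^s\oplus E^u=\ker\lambda$.

By Klingenberg's theorem \cite{Kl}, $g$ has no conjugate points, and $V$ is nowhere tangent to $E^s$ or $E^u$. The first fact implies that the exponential maps of $M$ are diffeomorphisms, so that all geodesics of $M$ are minimizing. The second allows us to span $E^u$ and $E^s$ by
\[
Y^u=H+r_+V,\qquad Y^s=H+r_-V.
\]
The functions $r_\pm$ are continuous, $\Gamma$-invariant and differentiable along the flow. The invariance of $E^u$ and $E^s$, together with \eqref{eq:structure}, gives the Riccati equation
\begin{equation}
\label{eq:riccati}
Xr_\pm+r_\pm^2+\kappa=0,
\end{equation}
and shows that $\dd\varphi_t$ multiplies $Y^u$ by $\exp\int_0^t r_+\circ\varphi_s\,\dd s$ and $Y^s$ by $\exp\int_0^t r_-\circ\varphi_s\,\dd s$. The difference $r_+-r_-$ never vanishes, so by \eqref{eq:anosov} it is positive. By compactness it is bounded below by a positive constant. We record that
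\begin{equation}
\label{eq:signs}
V=\frac{Y^u-Y^s}{r_+-r_-},\qquad \dd\lambda(Y^u,Y^s)=r_+-r_->0.
\end{equation}

The marked length spectrum enters only through the following classical result.

\begin{theorem}
\label{thm:conjugacy}
Let $g,g'$ be Anosov metrics on $\Sigma$ with $\mc{L}_g=\mc{L}_{g'}$. There is a smooth diffeomorphism $\phi:S_g\Sigma\to S_{g'}\Sigma$, homotopic to the rescaling $v\mapsto v/|v|_{g'}$, such that $\phi\circ\varphi_t=\varphi'_t\circ\phi$ for all $t$, where $\varphi'_t$ is the geodesic flow of $g'$.
\end{theorem}

This combines three facts. First, two Anosov geodesic flows on $\Sigma$ are orbit equivalent by a H\"older homeomorphism homotopic to the rescaling \cite{Gh,Gr}, \cite[Appendix B]{GKL}. Second, if corresponding closed orbits have equal periods, the Liv\v{s}ic theorem allows one to slide this map along the orbits so that it becomes a conjugacy \cite[Theorem 19.2.9]{KH}. Third, a topological conjugacy between smooth contact Anosov flows on closed $3$-manifolds is a $C^1$ diffeomorphism \cite{FO}, and then a $C^\infty$ one \cite{LM}; see also \cite[Theorem 1.1]{GRH}.

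\subsection{The Pestov inequality}
\label{ssec:pestov}

The next estimate is well known on $S\Sigma$; see \cite{DS,PSU14}. The usual proof works on the cover, and we include it.

\begin{lemma}
\label{lem:pestov}
There is $c>0$ such that
\begin{equation}
\label{eq:pestov}
\|VXw\|^2\ge\|Xw\|^2+c\|Vw\|^2
\end{equation}
for every $w\in C^\infty(SM)$ such that $w$, $Vw$, $Xw$ and $VXw$ belong to $L^2(SM)$.
\end{lemma}

\begin{proof}
Suppose first that $w$ has compact support. The operators $VX$ and $XV$ are formally adjoint to each other, and by \eqref{eq:structure},
\[
[XV,VX]=[XV,H]=-X^2+\kappa V^2.
\]
Applying this to $w$ and pairing with $w$ gives the Pestov identity
\[
\|VXw\|^2=\|Xw\|^2+Q(Vw),\qquad Q(b):=\|Xb\|^2-(\kappa b,b).
\]
For both signs, integration by parts and \eqref{eq:riccati} give
\[
\|Xb-r_\pm b\|^2=\|Xb\|^2+\int(Xr_\pm+r_\pm^2)|b|^2\,\dd\mu=Q(b).
\]
Hence $\|(r_+-r_-)b\|\le2Q(b)^{1/2}$, and \eqref{eq:pestov} follows.

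In general, apply this to $\chi_jw$, where the functions $\chi_j\in C_c^\infty(M,[0,1])$ equal $1$ on larger and larger balls and $\sup|\dd\chi_j|\to0$. Since
\[
VX(\chi_jw)=\chi_jVXw+(X\chi_j)Vw+(H\chi_j)w,
\]
and similarly for $X(\chi_jw)$ and $V(\chi_jw)$, all three terms in \eqref{eq:pestov} converge.
\end{proof}

\subsection{Fiberwise holomorphic distributions}
\label{ssec:distributions}

A distribution on $SM$ is \emph{fiberwise holomorphic} if its negative modes vanish. We only need those of the following kind.

\begin{definition}
Let $\mc{A}$ be the space of distributions $u=\sum_{n\ge0}u_n$ on $SM$ such that $Xu=0$ and, for every ball $B\subset M$,
\[
\|u\|_B:=\sup_{n\ge0}\frac{\|u_n\|_{L^2(\pi^{-1}B)}}{1+n}<\infty.
\]
\end{definition}

This space contains the constants and is preserved by $\Gamma$. The Pestov inequality is used twice: once to pass from a holomorphic function to an invariant distribution, and once to go back.

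\begin{lemma}
\label{lem:extension}
There is $h\in L^2(SM)$, with only even modes $n\geq 2$, such that $u:=z-Vh$ belongs to $\mc{A}$.
\end{lemma}

\begin{proof}
Let $\mc{E}$ be the space of all $w\in C_c^\infty(SM)$ with only odd positive modes. For $w\in\mc{E}$, by \eqref{eq:energy} and \eqref{eq:pestov},
\[
|(w,Xz)|\le\|Vw\|\,\|Xz\|\le C\|VXw\|.
\]
So $VXw\mapsto(w,Xz)$ is a well-defined bounded functional on $VX\mc{E}$. By the Riesz theorem, there is $h$ in the $L^2$-closure of $VX\mc{E}$ such that
\[
(VXw,h)=(w,Xz),\qquad w\in\mc{E}.
\]
In other words, the odd positive modes of $Xu=Xz-XVh$ vanish. By \eqref{eq:modes}, the elements of $VX\mc{E}$ have only even modes $n\ge2$, and so does $h$. Hence $Xz-XVh$ has only odd positive modes, and $Xu=0$. Finally $u_0=z$ and $u_n=-inh_n$ for $n\ge1$, so $u\in\mc{A}$.
\end{proof}

\begin{lemma}
\label{lem:holomorphic}
Let $u$ be any distribution on $SM$ with $Xu=0$. Suppose that $w:=u_{-2}+u_{-4}+\cdots$ is smooth and that $w,Vw,Xw,VXw\in L^2(SM)$. Then $\eta_-u_0=0$.
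\end{lemma}

\begin{proof}
By \eqref{eq:modes}, $Xw$ has only odd negative modes, and $(Xw)_n=(Xu)_n=0$ for odd $n\le-3$. Thus $Xw$ has only the mode $-1$, so $\|VXw\|=\|Xw\|$. Now \eqref{eq:pestov} gives $Vw=0$, that is, $w=0$. Therefore $0=(Xu)_{-1}=\eta_-u_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Throughout this section $g$ and $g'$ are Anosov metrics with $\mc{L}_g=\mc{L}_{g'}$, and primes mark the objects attached to $g'$. The main step is the following.

\begin{proposition}
\label{prop:key}
There is a function $f:M\to\C$, holomorphic with respect to $g'$ and one of the two orientations of $M$, such that $f-z$ tends to zero at infinity.
\end{proposition}

It is proved in \S\ref{ssec:infinity}, after we compare the two Fourier expansions in \S\ref{ssec:vertical} and \S\ref{ssec:smooth}.

\subsection{The two vertical fields}
\label{ssec:vertical}

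The rescaling map lifts to a map $S_gM\to S_{g'}M$ that commutes with $\Gamma$. Lifting the homotopy in Theorem \ref{thm:conjugacy}, we obtain a lift of $\phi$ that also commutes with $\Gamma$. We use it to identify $S_gM$ and $S_{g'}M$ with a single manifold $N$.

Thus $N$ carries one action of $\Gamma$ and one flow $\varphi_t$, with generator $X$ and bundles $E^s,E^u$. The conditions $\lambda(X)=1$ and $\ker\lambda=E^s\oplus E^u$ determine $\lambda$, so $\lambda'=\lambda$ and $\mu'=\mu$. On the other hand, $N$ carries two $\Gamma$-equivariant circle fibrations $\pi,\pi':N\to M$, with vertical fields $V$ and $V'$. We set
\[
V_t:=(\varphi_t)_*V.
\]

\begin{lemma}
\label{lem:cone}
After reversing, if necessary, the orientation used to define $V'$, there is $T>0$ such that $X,V_T,V_{-T}$ is a frame of $N$ and
\[
V'=pV_T+qV_{-T}
\]
for some positive functions $p,q$.
\end{lemma}

\begin{proof}
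We have $(Y^u)'=c_uY^u$ and $(Y^s)'=c_sY^s$, where $c_u,c_s$ are continuous and nowhere zero. The second formula in \eqref{eq:signs}, applied to both metrics, gives $c_uc_s>0$. As $N$ is connected, the first formula shows that, after possibly replacing $V'$ by $-V'$,
\[
V'=\alpha Y^u-\beta Y^s,\qquad \alpha,\beta>0.
\]
The ratio $\alpha/\beta$ is continuous and $\Gamma$-invariant, so it is bounded above and away from zero. Likewise $V_t=\alpha_tY^u-\beta_tY^s$ with $\alpha_t,\beta_t>0$. By \eqref{eq:anosov}, the ratio $\alpha_t/\beta_t$ tends uniformly to $+\infty$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. For large $T$ we thus have $\alpha_{-T}/\beta_{-T}<\alpha/\beta<\alpha_T/\beta_T$ everywhere, which is the claim.
\end{proof}

We fix this orientation for $g'$, and this value of $T$, for the rest of the paper.

\subsection{Smoothness of the nonpositive modes}
\label{ssec:smooth}

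A distribution $u$ on $N$ has a second expansion $u=\sum_{k\in\Z} u'_k$, with $V'u'_k=iku'_k$. We put
\[
\mathbf{S}'u:=\sum_{k\le0}u'_k.
\]
The space $\mc{A}$ and the seminorms $\|\cdot\|_B$ still refer to $V$ and $\pi$. We compute $C^m$ norms on $N$ in the $\Gamma$-invariant frame $X,H',V'$.

\begin{lemma}
\label{lem:smooth}
If $u\in\mc{A}$, then $\mathbf{S}'u$ is smooth. For every compact set $K\subset M$ there are a ball $B\supset K$ and a constant $C$ such that
\[
\|\mathbf{S}'u\|_{C^2(\pi'^{-1}K)}\le C\|u\|_B,\qquad u\in\mc{A}.
\]
\end{lemma}

\begin{proof}
Choose global coordinates $y\in\R^2$ on $M$ and a $g'$-orthonormal frame. These give coordinates $(y,\theta)\in\R^2\times\R/2\pi\Z$ on $N$ in which $\pi'(y,\theta)=y$ and $V'=\partial_\theta$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $K$, and set $\Omega:=\pi'^{-1}(\supp\chi)$. Let $B$ be a ball containing $K$ and the sets $\pi(\varphi_t\Omega)$ for $|t|\le T$. Define a smooth function $a$, supported in $\Omega$, by $a\,\dd\mu=\chi\,\dd y\,\dd\theta$.

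For $\xi\in\R^2$ and an integer $k\ge0$, put
\[
\Phi:=y\cdot\xi+k\theta,\qquad \Lambda:=(|\xi|^2+k^2)^{1/2}.
\]
Both $e^{i\Phi}$ and $\dd\Phi$ are well defined on $N$. The numbers $\langle u,ae^{i\Phi}\rangle$ are the Fourier coefficients of $\chi\,\mathbf{S}'u$ in the variables $(y,\theta)$, and its remaining coefficients vanish. By Fourier inversion, it suffices to show that for every $j$,
\begin{equation}
\label{eq:decay}
|\langle u,ae^{i\Phi}\rangle|\le C_j(1+\Lambda)^{-j}\|u\|_B.
\end{equation}
In what follows, constants do not depend on $u$, $\xi$, $k$ or the index $n$.

If $b$ is smooth and supported in $\Omega$, then $|\langle u_n,b\rangle|=n^{-3}|\langle u_n,V^3b\rangle|$ for $n\ge1$. Summing over $n$ gives
\begin{equation}
\label{eq:crude}
|\langle u,b\rangle|\le C\|b\|_{C^3}\|u\|_B.
\end{equation}
This proves \eqref{eq:decay} for $\Lambda\le1$, so we assume $\Lambda\ge1$.

\smallskip
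\emph{Step 1: a partition of unity.} Let $\mc{W}:=\{X,-X,V_T,V_{-T}\}$. If a nonzero covector $\sigma$ satisfies $\sigma(V')\ge0$, then $\sigma(W)>0$ for some $W\in\mc{W}$. Indeed, otherwise $\sigma(X)=0$ and $\sigma(V_{\pm T})\le0$. Lemma \ref{lem:cone} then forces $\sigma(V_{\pm T})=0$, and so $\sigma=0$.

We apply this to $\sigma:=\dd\Phi/\Lambda$, which has constant coefficients and unit length in our coordinates and satisfies $\sigma(V')=k/\Lambda\ge0$. By compactness there is $\delta\in(0,1)$, independent of $\xi$ and $k$, such that $\max_{W\in\mc{W}}\sigma(W)\ge2\delta$ on $\Omega$. Fix $\tau\in C^\infty(\R)$ that vanishes on $(-\infty,\delta]$ and is positive on $(\delta,\infty)$, and define
\[
a_W:=a\,\frac{\tau(\sigma(W))}{\sum_{Z\in\mc{W}}\tau(\sigma(Z))},\qquad W\in\mc{W}.
\]
Then $a=\sum_Wa_W$. The functions $a_W$ are supported in $\Omega$ and bounded in every $C^m$ norm, uniformly in $\xi$ and $k$, and $W\Phi\ge\delta\Lambda$ on $\supp a_W$.

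\smallskip
\emph{Step 2: integration by parts.} Let $W\in\mc{W}$, and let $v$ be a distribution with $Wv=inv$ for some $n\ge0$. Then $W(e^{i\Phi}v)=i(W\Phi+n)e^{i\Phi}v$. Since $W$ preserves $\mu$, integrating by parts $j$ times gives
\begin{equation}
\label{eq:parts}
\langle v,a_We^{i\Phi}\rangle=\langle v,(L_n^ja_W)e^{i\Phi}\rangle,\qquad L_nb:=iW\Big(\frac{b}{W\Phi+n}\Big).
\end{equation}
On $\supp a_W$, the function $(W\Phi+n)/(\Lambda+n)$ is at least $\delta$, and its derivatives of each order are uniformly bounded. Hence
\begin{equation}
\label{eq:amplitude}
\|L_n^ja_W\|_{C^3}\le C_j(\Lambda+n)^{-j}.
\end{equation}

For $W=\pm X$, we take $v=u$ and $n=0$. Then \eqref{eq:crude}, \eqref{eq:parts} and \eqref{eq:amplitude} give
\[
|\langle u,a_We^{i\Phi}\rangle|\le C_j\Lambda^{3-j}\|u\|_B.
\]

For $W=V_t$ with $t=\pm T$, we use the invariance of $u$ to write
\[
u=u\circ\varphi_{-t}=\sum_{n\ge0}v_n,\qquad v_n:=u_n\circ\varphi_{-t}.
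\]
We have $V_tv_n=inv_n$, and $\|v_n\|_{L^2(\Omega)}\le(1+n)\|u\|_B$ by the choice of $B$. Applying \eqref{eq:parts} and \eqref{eq:amplitude} to each $v_n$, we get for $j\ge3$
\[
|\langle u,a_We^{i\Phi}\rangle|\le C_j\sum_{n\ge0}\frac{1+n}{(\Lambda+n)^{j}}\,\|u\|_B\le C'_j\Lambda^{2-j}\|u\|_B.
\]
Since $j$ is arbitrary, adding the four terms proves \eqref{eq:decay}.
\end{proof}

\subsection{Behavior at infinity}
\label{ssec:infinity}

We now apply Lemma \ref{lem:smooth} to all the translates of one distribution.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $u=z-Vh\in\mc{A}$ be given by Lemma \ref{lem:extension}, and set
\[
f:=u'_0,\qquad w:=u'_{-2}+u'_{-4}+\cdots.
\]
Here $f$ is the average of $\mathbf{S}'u$ over the fibers of $\pi'$, and $f+w$ is the average of $\mathbf{S}'u$ and its image under the half-turn of these fibers. Both $f$ and $w$ are therefore smooth, by Lemma \ref{lem:smooth}. We regard $f$ as a function on $M$ by means of $\pi'$.

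Choose a compact set $K\subset M$ whose $\Gamma$-translates cover $M$, and let $B$ be as in Lemma \ref{lem:smooth}. For $\gamma\in\Gamma$, let $c_\gamma$ be the mean value of $z$ on $\gamma B$, and put
\[
\eps_\gamma:=\|u\circ\gamma-c_\gamma\|_B.
\]
The $V$-modes of $u\circ\gamma-c_\gamma$ are $z\circ\gamma-c_\gamma$ and $-in\,h_n\circ\gamma$ for $n\ge1$. The Poincar\'e inequality on $B$ thus gives
\[
\eps_\gamma^2\le C\int_{\pi^{-1}(\gamma B)}\big(|Xz|^2+|h|^2\big)\,\dd\mu,
\]
with $C$ independent of $\gamma$. The balls $\gamma B$ have bounded overlap, and $Xz$ and $h$ lie in $L^2(N)$. Hence
\begin{equation}
\label{eq:summable}
\sum_{\gamma\in\Gamma}\eps_\gamma^2<\infty.
\end{equation}
Now apply Lemma \ref{lem:smooth} to $u\circ\gamma-c_\gamma\in\mc{A}$ and take the two averages above. Since $\Gamma$ preserves $V'$, we obtain
\begin{equation}
\label{eq:translates}
\sup_K|f\circ\gamma-c_\gamma|+\|w\circ\gamma\|_{C^2(\pi'^{-1}K)}\le C\eps_\gamma.
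\end{equation}

By \eqref{eq:summable} and \eqref{eq:translates}, the functions $w$, $V'w$, $Xw$ and $V'Xw$ lie in $L^2(N)$. Lemma \ref{lem:holomorphic}, applied to the metric $g'$, shows that $f$ is holomorphic with respect to $g'$ and the chosen orientation.

Finally, let $\gamma$ leave every finite subset of $\Gamma$. Then $\eps_\gamma\to0$, so $\sup_{\gamma K}|f-c_\gamma|\to0$. The sets $z(\gamma B)$ all have the same hyperbolic diameter and leave every compact subset of $\D$. Their Euclidean diameters therefore tend to zero, so $\sup_{\gamma K}|z-c_\gamma|\to0$ as well. As the sets $\gamma K$ cover $M$, the function $f-z$ tends to zero at infinity.
\end{proof}

\subsection{End of the proof}

It remains to determine the conformal factor. We do this by Katok's argument \cite{Ka}, which is brief once the flows are conjugate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:key} and Lemma \ref{lem:disk} provide a diffeomorphism $\Psi$ of $M$ that commutes with $\Gamma$. It descends to a diffeomorphism $\psi$ of $\Sigma$ with $\psi^*g'=e^{2\omega}g$ for some $\omega\in C^\infty(\Sigma)$. Moving each point $x\in M$ to $\Psi(x)$ along the geodesic between them is a $\Gamma$-equivariant homotopy. So $\psi$ is homotopic to the identity, and hence isotopic to it by Baer's theorem \cite[\S1.4]{FM}.

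Let $\dd A$ be the area element of $g$, and let $A$ be the total area of $(\Sigma,g)$. Because $\mu=\mu'$, the two metrics have the same area:
\begin{equation}
\label{eq:area}
\int_\Sigma e^{2\omega}\,\dd A=A.
\end{equation}
The $g'$-distance between $\Psi(\pi v)$ and $\pi'v$ is a continuous $\Gamma$-invariant function of $v\in N$, so it is bounded by a constant $R$. For $t>0$, the points $\pi'v$ and $\pi'\varphi_tv$ are at $g'$-distance $t$, since $g'$-geodesics in $M$ are minimizing. Therefore the $g'$-length of the curve $[0,t]\ni s\mapsto\Psi(\pi\varphi_sv)$ satisfies
\[
\int_0^te^{\omega(\pi\varphi_sv)}\,\dd s\ge t-2R.
\]
Integrate over $N/\Gamma$ against the flow-invariant measure $\mu$, divide by $t$ and let $t\to\infty$. This gives $\int_\Sigma e^\omega\,\dd A\ge A$. Together with \eqref{eq:area},
\[
\int_\Sigma(e^\omega-1)^2\,\dd A=2A-2\int_\Sigma e^\omega\,\dd A\le0.
\]
Hence $\omega=0$ and $\psi^*g'=g$.
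\end{proof}

\end{document}
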